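\documentclass[DIV=14,letterpaper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,tikz}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\D}{\mathbb{D}}
\newcommand{\Th}{\mathcal{T}_h}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ud}{\,\mathrm{d}}
\title{Two-layer finite volume element schemes of arbitrary order without a minimum angle condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two-layer finite volume element (FVE-2L) schemes of Huang, Wang and Zhang have orders $k=2,3,4$, and their analysis rests on minimum angle conditions. This paper constructs FVE-2L schemes of every order $k\ge2$ that need no such condition. Each triangle still carries four dual regions, but the first layer is formed by two straight cuts through Gauss points. On every triangulation and for every bounded, uniformly elliptic diffusion tensor, the schemes are coercive and quasi-optimal up to data oscillation, with constants independent of the element shapes. They are conservative on both layers, and their only global linear system has the matrix of the finite element method. Optimal $H^1$ and $L^2$ estimates for $u\in H^{k+1}$ follow under the maximum angle condition. A change of scheme is shown to be unavoidable: the error estimates of the original cubic scheme fail for the Poisson equation on uniform meshes with minimum angle $11.16^\circ$, just below the known sufficient value $11.19^\circ$.
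\end{abstract}

\section{Introduction}

A finite volume element (FVE) method seeks a finite element function whose fluxes balance over the cells of a dual mesh. For linear elements and piecewise constant coefficients, its stiffness matrix is that of the finite element method \cite{BR,Ha}, so stability does not depend on the mesh. Schemes of arbitrary order are available in one dimension and on quadrilateral meshes, with dual meshes placed at Gauss points \cite{CZZ,CHG,ZZ}. On triangles, higher-order schemes are known to be stable under conditions on the element shapes \cite{Ch,CWX,CXZ,WZ,XZ}. The unconditionally stable quadratic scheme of Zou \cite{Zou} is an exception, and we know of no counterpart for $k\ge3$.

Consider, on a bounded polygon $\Omega\subset\mathbb R^2$, the problem
\begin{equation}\label{pde}
-\nabla\cdot(\D\nabla u)=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
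\end{equation}
where $f\in L^2(\Omega)$ and $\D$ is symmetric and measurable with $\gamma_1|\xi|^2\le\xi\cdot\D\xi\le\gamma_2|\xi|^2$, $\gamma_1>0$. Huang, Wang and Zhang \cite{HWZ} introduced FVE-2L schemes for \eqref{pde}. Their first dual layer is the barycentric dual mesh and their second is the primary mesh. Their main results \cite[Theorems 4.1, 5.1, 5.2]{HWZ} are coercivity and the estimates
\begin{equation}\label{goal}
|u-u_h|_1\le Ch^k\|u\|_{k+1},\qquad \|u-u_h\|_0\le Ch^{k+1}\|u\|_{k+1}.
\end{equation}
The second of these improves on the regularity $H^{k+2}$ used for single-layer schemes \cite{WL}. Three limitations remain.

The first is the order. Only $k=2,3,4$ are treated, each through a separate numerical optimization of a trial-to-test mapping.

The second is the mesh. All angles must be at least $1.04^\circ$, $11.19^\circ$ and $28.85^\circ$, respectively, whereas the finite element method only needs angles bounded away from $180^\circ$ \cite{BA,Ja}.

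The third is conservation. On the first layer it holds for $k=3$ but is lost for $k=2,4$.

The purpose of this paper is to remove all three. For every $k\ge2$ we construct an FVE-2L scheme with four dual regions per triangle that is conservative on both layers (Theorem~\ref{t:cons}). It is coercive and quasi-optimal up to data oscillation on \emph{every} triangulation, with constants depending only on $k,\gamma_1,\gamma_2$ (Theorems~\ref{t:coer} and~\ref{t:H1}). It satisfies \eqref{goal} under the maximum angle condition (Theorems~\ref{t:H1} and~\ref{t:L2}). The trial space is the Lagrange space for odd $k$, and has one more bubble per triangle for even $k$.

The first layer and the test functions differ from those of \cite{HWZ}, and some change is necessary. Theorem~\ref{t:cubic} shows that \eqref{goal} is false for the cubic scheme of \cite{HWZ} at the angle $11.16^\circ$. Theorem~\ref{t:rigid} shows that, within a natural class of schemes, both the Gauss points and the extra bubble are forced.

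Several ingredients come from earlier work. The two-layer formulation, and the use of continuous linear test functions in the $L^2$ estimate, are from \cite{HWZ}. Finite volume and finite element test functions were mixed by Chen \cite{Ch}, and Lemma~\ref{l:z} is a form of the one-dimensional Gauss point argument \cite{CZZ}. Our treatment of the second layer for even $k$ adapts the orthogonal bubbles of \cite{CDSW,ZZZ}. Sums of Legendre polynomials of the barycentric coordinates are familiar, in even degree, from Crouzeix--Raviart elements \cite{CS}. Conservation at any order can also be obtained by postprocessing a Galerkin solution \cite{DG,ZZZ,ZGD} or by Lagrange multipliers \cite{ADGS}. The new point here is that the characteristic functions of suitable vertex cells, and for odd $k$ those of the triangles, act on polynomial fluxes \emph{exactly} as finite element test functions do. For odd $k$, therefore, no enrichment or postprocessing is involved.

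Section~\ref{s:scheme} defines the schemes and Section~\ref{s:cons} gives their conservation laws. Stability is proved in Section~\ref{s:stab} and the error estimates in Section~\ref{s:err}. Section~\ref{s:nec} contains the two negative results, and Section~\ref{s:end} concludes.

\section{A two-layer dual strategy and FVE-2L schemes of any order}\label{s:scheme}

Fix $k\ge2$ and write $a(u,v)=(\D\nabla u,\nabla v)$. Unless stated otherwise, $C$ depends only on $k,\gamma_1,\gamma_2$. Let $\ell_n$ be the Legendre polynomial of degree $n$ on $[0,1]$ with $\ell_n(1)=1$, and let $g$ be the largest zero of $\ell_k$ in $(0,1/2]$. Thus $g=1/2$ for odd $k$. The symbol $\perp$ denotes $L^2$ orthogonality.

\subsection{Primary meshes and trial spaces}

Let $\Th$ be any conforming triangulation of $\Omega$, with $h_K=\operatorname{diam}K$ and $h=\max h_K$. Number its vertices in any way. The vertices $P_1,P_2,P_3$ of a triangle $K$ are listed in increasing order, and $\lambda_1,\lambda_2,\lambda_3$ are their barycentric coordinates. The edge $e_{ij}=P_iP_j$, $i<j$, is parametrized by $t=\lambda_j$. Neighboring triangles then give a common edge the same parameter. Let $U_h^j\subset H_0^1(\Omega)$ be the Lagrange space of degree $j$.

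Integrating a polynomial of degree $n$ over the segments $\{\lambda_i=t\}$ gives a polynomial of degree at most $n+1$ in $t$. Hence
\begin{equation}\label{slice}
\varphi\perp P^{n+1}(0,1)\quad\Longrightarrow\quad \varphi(\lambda_i)\perp P^n(K)\ \text{ and }\ \varphi(1-\lambda_i)\perp P^n(K).
\end{equation}
Also, if $\varphi(1-t)=-\varphi(t)$, then $\sum_i\varphi(\lambda_i)=\varphi(0)$ on $\partial K$. Let $m$ be the odd one of $k$ and $k+1$. These two facts show that
\begin{equation}\label{B}
B_K=1+\sum_{i=1}^3\ell_m(\lambda_i)\quad\text{satisfies}\quad B_K|_{\partial K}=0,\qquad 1-B_K\perp P^{k-2}(K).
\end{equation}
For example, $B_K=60\lambda_1\lambda_2\lambda_3$ when $m=3$.

\textbf{Odd $k$.} Put $U_h=U_h^k$ and $\beta_K=B_K$. Write polynomials on $K$ in the variables $(\lambda_1,\lambda_3)$. The coefficient of $\lambda_1\lambda_3^{k-1}$ in $B_K$ comes from $\ell_k(1-\lambda_1-\lambda_3)$ and is nonzero. Let $U_h'$ consist of the functions in $U_h^k$ for which this coefficient vanishes on every $K$.

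\textbf{Even $k$.} Let $\varpi(t)=t(1-t)(t-g)^2(t-1+g)^2$, and let $\rho$ be the orthogonal polynomial of degree $k+1$ for the weight $\varpi$ on $(0,1)$. Since $\varpi$ is symmetric about $1/2$, $\rho$ is odd about $1/2$. Its zeros are interior, so we can scale $o=\varpi\rho$ to have $o'(0)=1$. Then
\begin{equation}\label{o}
o(1-t)=-o(t),\qquad o\perp P^k(0,1),\qquad o(0)=0,\qquad o=o'=0\ \text{ at } g\text{ and }1-g.
\end{equation}
The function $\beta_K=\sum_i o(\lambda_i)$ vanishes on $\partial K$ and is orthogonal to $P^{k-1}(K)$. Put $U_h'=U_h^k$ and $U_h=U_h^k\oplus\operatorname{span}\{\beta_K\}$. The sum is direct by Lemma~\ref{l:exact}(ii) below.

In both cases $U_h^1\subset U_h'$, and each $v\in U_h$ has a unique decomposition
\[
v=v'+\sum_K c_K(v)\beta_K,\qquad v'\in U_h'.
\]

\subsection{Dual meshes and test spaces}

\textbf{Two-layer dual meshes.} Two cuts divide $K$ into two triangles and a parallelogram (Fig.~\ref{f:dual}):
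\[
Q_1=\{\lambda_1>1-g\},\qquad Q_2=\{\lambda_1<1-g,\ \lambda_3<g\},\qquad Q_3=\{\lambda_3>g\}.
\]
The region $Q_i$ is attached to $P_i$, and every edge is divided at $t=g$. The regions attached to a vertex $P$ form its dual element $K_P^*$. These elements partition $\Omega$ and make up the first layer. The second layer is $\Th$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=3]
\draw (0,0) node[below left]{$P_2$} -- (1,0) node[below right]{$P_1$} -- (0,1) node[left]{$P_3$} -- cycle;
\draw[dashed] (0,0.4)--(0.6,0.4)--(0.6,0);
\node at (0.73,0.11){$Q_1$}; \node at (0.3,0.2){$Q_2$}; \node at (0.18,0.57){$Q_3$};
\end{tikzpicture}
\caption{The first dual layer on the reference element.}\label{f:dual}
\end{figure}

\textbf{Test spaces.} Let $H$ be the characteristic function of $(g,1]$, and set
\[
w(t)=\sum_{n=0}^{k-1}(2n+1)\ell_n(g)\int_0^t\ell_n(s)\ud s,\qquad z=H-w.
\]

\begin{lemma}\label{l:z}
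The polynomial $w$ has degree exactly $k$, $z(0)=z(1)=0$, and $z\perp P^{k-1}(0,1)$.
\end{lemma}
\begin{proof}
The degree is $k$ because $\ell_{k-1}$ and $\ell_k$ have no common zero. By construction, $\int_0^1w'q=q(g)$ for $q\in P^{k-1}$. This also holds for $q=\ell_k$, as both sides vanish. Taking $q=1$ gives $w(1)=1$, and clearly $w(0)=0$. For $q\in P^k$, integration by parts now gives $\int_0^1zq'=-q(g)+\int_0^1w'q=0$.
\end{proof}

On each $K$ define
\[
z_{13}=\begin{cases}z(\lambda_3)&\text{on }Q_1,\\ \lambda_1\lambda_3\,r&\text{on }Q_2,\\ z(1-\lambda_1)&\text{on }Q_3,\end{cases}
\qquad z_{12}=z(1-\lambda_1)-z_{13},\qquad z_{23}=z(\lambda_3)-z_{13}.
\]
Here $r\in P^{n_k}(K)$, with $n_k=\deg\beta_K-2\ge k-2$, is chosen so that $z_{13}\perp P^{n_k}(K)$. It exists and is unique because $\lambda_1\lambda_3>0$ inside $Q_2$. Each $z_{ij}$ is a polynomial on each $Q_l$, equals $z(t)$ on $e_{ij}$, and vanishes on the other two edges. By \eqref{slice} and Lemma~\ref{l:z},
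\begin{equation}\label{zperp}
z_{ij}\perp P^{k-2}(K).
\end{equation}
For an interior edge $e$, the two local functions associated with $e$ form a function $z_e$ that is continuous on every $K_P^*$.

For $v\in U_h$, let $\alpha_e(v)$ be the coefficient of $t^k$ in $v|_e$ divided by the leading coefficient of $w$. Define
\[
\Pi_\I^*v=v'+\sum_e\alpha_e(v)z_e,\qquad V_\I=\Pi_\I^*U_h',\qquad V_\II=\{\text{piecewise constants on }\Th\},
\]
and $V_h=V_\I\times V_\II$. The jump of $\Pi_\I^*v$ at the cut point of $e$ is $\alpha_e(v)$, so $\Pi^*_\I$ is injective on $U_h'$. Hence, for any $\theta>0$, the trial-to-test mapping
\[
\Pi_h^*v=\big(\Pi_\I^*v;\ \Pi_\II^*v\big),\qquad \Pi_\II^*v|_K=\theta\,c_K(v),
\]
is a bijection from $U_h$ to $V_h$. We take $\theta=1$ for odd $k$. For even $k$, $\theta$ is fixed in the proof of Theorem~\ref{t:coer}; it enters only the analysis. All local functions come from one reference element and are independent of $\D$.

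\subsection{High-order FVE-2L schemes}

For a vector field $\tau$ that is $H^1$ on each triangle and $v=(v_\I;v_\II)\in V_h$, set
\[
b(\tau,v)=\sum_P\Big(\int_{K_P^*}\tau\cdot\nabla v_\I-\int_{\partial K_P^*}\tau\cdot n\,v_\I\Big)-\sum_K\int_{\partial K}\tau|_K\cdot n\,v_\II .
\]
Since $v_\I=0$ on $\partial\Omega$, the divergence theorem on each $Q_i$ gives $b=\sum_Kb_K$, where
\begin{equation}\label{bK}
b_K(\tau,v)=-\int_K(\nabla\cdot\tau)(v_\I+v_\II)+\int_{\partial K}\tau\cdot n\,v_\I .
\end{equation}
A single function $v_\I$ in the second argument stands for $(v_\I;0)$. If $v_\I$ is a polynomial on $K$, then $b_K(\tau,v_\I)=(\tau,\nabla v_\I)_K$.

Let $\PP_n$ be the elementwise $L^2$ projection onto polynomials of degree $n$, and let $\bar\D=\PP_0\D$. The discrete flux is the linear map given by
\[
\sigma(v)=\PP_{k-1}(\D\nabla v)\quad(v\in U_h^k),\qquad \sigma(\beta_K)=\bar\D\nabla\beta_K\quad(k\text{ even}).
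\]
The scheme is to find $u_h\in U_h$ such that
\begin{equation}\label{scheme}
a^*(u_h,v):=b(\sigma(u_h),v)=(f,v_\I+v_\II)\qquad\forall v\in V_h .
\end{equation}
For piecewise constant $\D$ we have $\sigma(u_h)=\D\nabla u_h$, and $a^*$ is given by the same formula as in \cite{HWZ}. The projection makes \eqref{scheme} meaningful when $\D$ has no traces. The unprojected flux for variable $\D$ is covered in Section~\ref{s:unproj}.

\section{Conservation laws}\label{s:cons}

\begin{theorem}[Conservation]\label{t:cons}
The space $V_\I$ contains $U_h^1$ and the characteristic function of $K_P^*$ for each interior vertex $P$. A solution of \eqref{scheme} satisfies, for all such $P$ and all $K\in\Th$,
\[
-\int_{\partial K_P^*}\sigma(u_h)\cdot n=\int_{K_P^*}f,\qquad
-\int_{\partial K}\sigma(u_h)|_K\cdot n=-\int_K\nabla\cdot\sigma(u_h)=\int_Kf .
\]
\end{theorem}
\begin{proof}
Since $k\ge2$, $\Pi_\I^*$ is the identity on $U_h^1$. On $K$ put
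\[
W_1=1-w(1-\lambda_1),\qquad W_2=w(1-\lambda_1)-w(\lambda_3),\qquad W_3=w(\lambda_3).
\]
On $e_{ij}$ we have $W_i=1-w(t)$ and $W_j=w(t)$, and the third function vanishes. So the functions attached to $P$ form a function $W_P\in U_h^k$. It contains no mixed monomial in $(\lambda_1,\lambda_3)$, and hence $W_P\in U_h'$. Locally,
\[
\Pi_\I^*\,w(1-\lambda_1)=w(1-\lambda_1)+z_{12}+z_{13}=H(1-\lambda_1),\qquad
\Pi_\I^*\,w(\lambda_3)=w(\lambda_3)+z_{13}+z_{23}=H(\lambda_3).
\]
Thus $\Pi^*_\I W_i$ is the characteristic function of $Q_i$, and $\Pi_\I^*W_P$ is that of $K_P^*$. Testing \eqref{scheme} with it, and with the characteristic function of $K$ in $V_\II$, gives the conservation laws.
\end{proof}

Summation over $\Th$ gives the global laws on the second layer, as in \cite{HWZ}.

\section{Stability and boundedness}\label{s:stab}

The usual route to stability estimates the eigenvalues of an element matrix as functions of the shape of the triangle \cite{CWX,HWZ}. Here exact identities take the place of those estimates.

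\subsection{Comparison with the finite element method}

\begin{lemma}\label{l:exact}
(i) $b_K(\tau,z_{ij})=0$ for all $\tau\in P^{k-1}(K)^2$.

(ii) Let $k$ be even, let $G$ be a constant symmetric matrix, and let $\tau=G\nabla\beta_K$. Then $b_K(\tau,v)=0$ for all $v\in P^k(K)$ and for $v=z_{ij}$. Moreover,
\[
b_K(\tau,(0;1))=2|K|\sum_i\nabla\lambda_i\cdot G\nabla\lambda_i .
\]
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{bK}, \eqref{zperp} and Lemma~\ref{l:z}.

For (ii), first let $v\in P^k(K)$. Then $b_K(\tau,v)=-\int_K\beta_K\nabla\cdot(G\nabla v)=0$. Next put $G_{ij}=\nabla\lambda_i\cdot G\nabla\lambda_j$, so that $\sum_jG_{ij}=0$. The flux of $\tau=\sum_jo'(\lambda_j)G\nabla\lambda_j$ through $\{\lambda_i=t\}$ toward $P_i$ is
\[
F_i(t)=2|K|\Big(G_{ii}(1-t)o'(t)+\sum_{j\ne i}G_{ij}\int_0^{1-t}o'\Big)=2|K|G_{ii}\big((1-t)o'(t)+o(t)\big).
\]
This gives $b_K(\tau,(0;1))=\sum_iF_i(0)=2|K|\sum_iG_{ii}$. By \eqref{o} it also gives
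\[
b_K(\tau,H(\lambda_3))=F_3(g)=0,\qquad b_K(\tau,H(1-\lambda_1))=-F_1(1-g)=0.
\]
Since $w\in P^k$, the form $b_K(\tau,\cdot)$ therefore vanishes on $z(\lambda_3)$ and $z(1-\lambda_1)$.

It remains to treat $z_{13}$. The volume term in \eqref{bK} is zero because $\nabla\cdot\tau\in P^{n_k}(K)$. On $e_{13}$ we have $\nabla\beta_K=(1-o'(t))\nabla\lambda_2$. So the boundary term is a multiple of
\[
\int_0^1(1-o')z=\int_0^1z+o(g)-\int_0^1ow'=0.\qedhere
\]
\end{proof}

Let $T_K=|K|\sum_i|\nabla\lambda_i|^2$. There is a constant $C_k$, depending only on $k$, such that
\begin{equation}\label{T}
C_k^{-1}T_K\le|\beta|_{1,K}^2\le C_kT_K\qquad\text{for }\beta\in\{\beta_K,B_K\}.
\end{equation}
Indeed, $|\beta|_{1,K}^2=2|K|\operatorname{tr}(MS)$, where $M$ is the Gram matrix of $\nabla\lambda_1,\nabla\lambda_3$ and $S=\int_{\hat K}\hat\nabla\hat\beta\,\hat\nabla\hat\beta^T$ is computed on the reference element. The matrix $S$ is positive definite because $\hat\beta$ is nonzero and vanishes on $\partial\hat K$. Also $|K|\operatorname{tr}M\le T_K\le3|K|\operatorname{tr}M$, and \eqref{T} follows. For even $k$, Lemma~\ref{l:exact}(ii) with $G$ the identity gives
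\begin{equation}\label{pyth}
|v|_1^2=|v'|_1^2+\sum_Kc_K(v)^2|\beta_K|_{1,K}^2 .
\end{equation}

For $v\in U_h$ define
\[
Rv=v'+\theta\sum_Kc_K(v)B_K\in H_0^1(\Omega),\qquad \zeta(v)=\Pi_\I^*v+\Pi_\II^*v-Rv .
\]
For odd $k$, $Rv=v$.

\begin{lemma}\label{l:R}
For $v\in U_h$ and every piecewise polynomial field $\tau$ of degree $k-1$,
\begin{equation}\label{key}
b(\tau,\Pi_h^*v)=(\tau,\nabla Rv).
\end{equation}
Moreover, $\zeta(v)\perp P^{k-2}(K)$ on each $K$, and
\begin{equation}\label{Rb}
\|\zeta(v)\|_{0,K}\le Ch_K|v|_{1,K},\qquad |Rv|_{1,K}\le C|v|_{1,K},
\end{equation}
where $C$ depends only on $k$ and $\theta$.
\end{lemma}
\begin{proof}
By \eqref{B}, $-\int_K\nabla\cdot\tau=-\int_K(\nabla\cdot\tau)B_K=(\tau,\nabla B_K)_K$. Together with Lemma~\ref{l:exact}(i), this proves \eqref{key}. On $K$,
\[
\zeta(v)=\sum_{e\subset\partial K}\alpha_e(v)z_e+\theta c_K(v)(1-B_K),
\]
which is orthogonal to $P^{k-2}(K)$ by \eqref{B} and \eqref{zperp}. The functionals $\alpha_e$ and $c_K$ come from the reference element and vanish on constants. Hence
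\[
\|\zeta(v)\|_{0,K}\le C|K|^{1/2}|\hat v|_{1,\hat K}\le Ch_K|v|_{1,K}.
\]
The last step uses only $|\hat\nabla\hat v|\le\sqrt2\,h_K|\nabla v|$, which holds for every triangle. The bound on $Rv$ follows from \eqref{T} and \eqref{pyth}, the latter being valid on each $K$.
\end{proof}

\subsection{Coercivity and boundedness}

\begin{theorem}[Coercivity and boundedness]\label{t:coer}
For every $k\ge2$ there are $\alpha,C>0$, depending only on $k,\gamma_1,\gamma_2$, such that on every triangulation
\[
a^*(v,\Pi_h^*v)\ge\alpha|v|_1^2,\qquad |a^*(y,\Pi_h^*v)|\le C|y|_1|v|_1\qquad\forall y,v\in U_h .
\]
In particular, \eqref{scheme} has a unique solution. Furthermore, for all $y,v\in U_h$,
\begin{equation}\label{same}
a^*(y,\Pi_h^*v)=a(y,v)\quad(k\text{ odd}),\qquad a^*(y,\Pi_\I^*v)=a(y',v')\quad(k\text{ even}).
\end{equation}
\end{theorem}
\begin{proof}
For odd $k$, \eqref{key} gives $a^*(y,\Pi_h^*v)=(\PP_{k-1}(\D\nabla y),\nabla v)=a(y,v)$. All the claims follow, with $\alpha=\gamma_1$.

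For even $k$, \eqref{key} and Lemma~\ref{l:exact}(ii) give
\[
a^*(y,\Pi_h^*v)=a(y',v')+\theta\sum_Kc_K(v)\Big((\sigma(y'),\nabla B_K)_K+2c_K(y)|K|\sum_i\nabla\lambda_i\cdot\bar\D\nabla\lambda_i\Big).
\]
Replacing $v$ by $v'$ yields \eqref{same}. Boundedness follows from $\|\sigma(y')\|_0\le\gamma_2|y'|_1$, \eqref{T} and \eqref{pyth}. Put $N_v^2=\sum_Kc_K(v)^2T_K$ and choose $\theta=2\gamma_1^2/(C_k\gamma_2^2)$. By Young's inequality,
\[
a^*(v,\Pi_h^*v)\ge\gamma_1|v'|_1^2-\theta\gamma_2C_k^{1/2}|v'|_1N_v+2\theta\gamma_1N_v^2
\ge\frac{\gamma_1}2|v'|_1^2+\theta\gamma_1N_v^2 .
\]
By \eqref{T} and \eqref{pyth}, the right side is at least $\alpha|v|_1^2$.
\end{proof}

By \eqref{same}, in suitable bases the only global system has the symmetric positive definite matrix of the Lagrange finite element method. Only the load vector changes. For even $k$, each $c_K(u_h)$ is then obtained from the balance on $K$ by one division.

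\section{Error estimates}\label{s:err}

For the weak solution $u$ of \eqref{pde}, define
\[
E_h=\inf_{v\in U_h^k}|u-v|_1+\|\D\nabla u-\PP_{k-1}(\D\nabla u)\|_0+\Big(\sum_Kh_K^2\|f-\PP_{k-2}f\|_{0,K}^2\Big)^{1/2}.
\]
The \emph{maximum angle condition} requires all angles to be at most a fixed $\vartheta<\pi$. Under it, the Lagrange interpolant $I_h^j$ of degree $j\ge1$ satisfies \cite{Ap,BA,Ja}
\begin{equation}\label{interp}
|v-I_h^jv|_{1,K}\le C(j,\vartheta)\,h_K^j|v|_{j+1,K}.
\end{equation}

\subsection{$H^1$ estimate}

\begin{theorem}[$H^1$ estimate]\label{t:H1}
For every $k\ge2$ and every triangulation, the solution of \eqref{scheme} satisfies
\[
|u-u_h|_1\le CE_h,\qquad C=C(k,\gamma_1,\gamma_2).
\]
Suppose also that the maximum angle condition holds, $u\in H^{k+1}(\Omega)$, and $\|\D\|_{W^{k,\infty}(K)}\le\Lambda$ for all $K$. Then $E_h\le Ch^k\|u\|_{k+1}$, where $C$ depends only on $k$, $\vartheta$ and $\Lambda$.
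\end{theorem}
\begin{proof}
Let $v\in U_h^k$ and $d=u_h-v$. Use \eqref{scheme}, \eqref{key} and $(f,Rd)=a(u,Rd)$ to obtain
\begin{align*}
\alpha|d|_1^2\le a^*(d,\Pi_h^*d)&=(f,Rd+\zeta(d))-(\sigma(v),\nabla Rd)\\
&=(f-\PP_{k-2}f,\zeta(d))+(\D\nabla u-\sigma(v),\nabla Rd).
\end{align*}
Now $\|\D\nabla u-\sigma(v)\|_0\le\|\D\nabla u-\PP_{k-1}(\D\nabla u)\|_0+\gamma_2|u-v|_1$. The first claim follows from \eqref{Rb} and the triangle inequality.

For the second claim, apply \eqref{interp} to the first term of $E_h$. For the other two, use $\|q-\PP_nq\|_{0,K}\le C(n)h_K^{n+1}|q|_{n+1,K}$, which holds on every triangle by affine scaling, together with $f=-\nabla\cdot(\D\nabla u)$.
\end{proof}

\subsection{$L^2$ estimate}

For $\psi\in L^2(\Omega)$, let $\omega_\psi\in H_0^1(\Omega)$ solve $a(v,\omega_\psi)=(\psi,v)$ for all $v\in H_0^1(\Omega)$. Put
\[
\eta_h=\sup_{\|\psi\|_0=1}\ \inf_{\phi\in U_h^1}|\omega_\psi-\phi|_1 .
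\]
As in \cite{HWZ}, the optimal rate uses the elliptic regularity assumption
\begin{equation}\label{reg}
\|\omega_\psi\|_2\le C_\Omega\|\psi\|_0 .
\end{equation}

\begin{theorem}[$L^2$ estimate]\label{t:L2}
For every $k\ge2$ and every triangulation,
\[
\|u-u_h\|_0\le C(h+\eta_h)E_h .
\]
Under \eqref{reg} and the additional hypotheses of Theorem~\ref{t:H1}, both estimates in \eqref{goal} hold, with $C$ depending only on $k,\gamma_1,\gamma_2,\vartheta,\Lambda,C_\Omega$.
\end{theorem}
\begin{proof}
Let $\tilde u_h=u_h$ for odd $k$ and $\tilde u_h=u_h'$ for even $k$. For $\phi\in U_h^1$ we have $\Pi_h^*\phi=(\phi;0)$, so \eqref{same} gives $a(u-\tilde u_h,\phi)=0$. Taking $\psi=u-\tilde u_h$ in the dual problem yields
\[
\|u-\tilde u_h\|_0\le\gamma_2\eta_h|u-\tilde u_h|_1.
\]
This settles odd $k$. For even $k$, \eqref{pyth} gives $|u_h-\tilde u_h|_1\le|u_h-v|_1$ for all $v\in U_h^k$. Hence $|u_h-\tilde u_h|_1\le CE_h$ and $|u-\tilde u_h|_1\le CE_h$. Since $u_h-\tilde u_h$ vanishes on every $\partial K$, its $L^2$ norm is at most $Ch|u_h-\tilde u_h|_1$. This proves the first claim. Finally, \eqref{interp} and \eqref{reg} give $\eta_h\le Ch$.
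\end{proof}

\subsection{The unprojected flux}\label{s:unproj}

\begin{theorem}\label{t:unproj}
Let the meshes be shape regular, with any regularity constant, and let $\|\D\|_{W^{1,\infty}(K)}\le\Lambda$ for all $K$. Replace $\sigma(u_h)$ by $\D\nabla u_h$ in \eqref{scheme}. For sufficiently small $h$, the resulting scheme is coercive and uniquely solvable, and Theorem~\ref{t:cons} holds for the flux $\D\nabla u_h$. If $u\in H^{k+1}(\Omega)$, the first estimate in \eqref{goal} holds, and under \eqref{reg} so does the second.
\end{theorem}
\begin{proof}
Here $C$ may also depend on $\Lambda$ and the shape regularity. By \eqref{bK},
\[
b_K(\tau,\Pi_h^*v)=(\tau,\nabla Rv)_K-(\nabla\cdot\tau,\zeta(v))_K+\sum_{e\subset\partial K}\alpha_e(v)\int_e\tau\cdot n\,z_e .
\]
The bounds \eqref{Rb} and $|\alpha_e(v)|\le C|v|_{1,K}$, with the trace inequality, give
\begin{equation}\label{cont}
|b_K(\tau,\Pi_h^*v)|\le C\big(\|\tau\|_{0,K}+h_K|\tau|_{1,K}\big)|v|_{1,K}.
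\end{equation}
For $v\in U_h$, let $\tilde v$ be $v$ for odd $k$ and $v'$ for even $k$. Then
\[
\D\nabla v-\sigma(v)=(\D-\bar\D)\nabla v-\PP_{k-1}\big((\D-\bar\D)\nabla\tilde v\big).
\]
By inverse estimates, the bracket in \eqref{cont} for this field is at most $Ch|v|_{1,K}$. So $b(\D\nabla v,\Pi_h^*v)\ge\frac\alpha2|v|_1^2$ for small $h$. The proof of Theorem~\ref{t:cons} is unchanged.

The field $\D\nabla u$ has continuous normal components and $v_\I$ has single-valued traces on the edges. Hence $b(\D\nabla u,v)=(f,v_\I+v_\II)$ on $V_h$. With $d=u_h-I_h^ku$, \eqref{cont} gives
\[
\tfrac\alpha2|d|_1^2\le b\big(\D\nabla(u-I_h^ku),\Pi_h^*d\big)\le Ch^k|u|_{k+1}|d|_1 .
\]
Finally, $U_h^1\subset V_\I$ gives $a(u-u_h,\phi)=0$ for $\phi\in U_h^1$. The $L^2$ estimate follows by duality.
\end{proof}

\section{Necessity of the modifications}\label{s:nec}

\subsection{The angle condition of the original cubic scheme}

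The cubic scheme of \cite{HWZ} uses $U_h^3$, piecewise constants on the second layer, and the barycentric quadrilaterals $Q_i$ on the first. Let $\chi_i$ be the characteristic function of $Q_i$. The first-layer test space has a basis consisting of the interior hat functions and, for each interior edge $e=P_iP_j$, the two functions given on the adjacent triangles by
\[
\mu_e^\pm=\lambda_j\chi_i\pm\lambda_i\chi_j .
\]
In this subsection $a^*(u,v)=b(\D\nabla u,v)$ refers to that scheme. Formula \eqref{bK} still holds. Let
\[
\varepsilon=\frac{\sqrt{33345}-177}{144}=0.03893\ldots
\]
be the positive root of $72\varepsilon^2+177\varepsilon-7=0$.

\begin{theorem}\label{t:cubic}
Let $\D=\operatorname{diag}(\varepsilon,1)$ and let $\Omega$ be the parallelogram spanned by $(2,0)$ and $(1,1)$. Divide $\Omega$ uniformly into $2N^2$ right isosceles triangles with horizontal hypotenuses, so that $h=2/N$. There is $c>0$ such that, for all large $N$, there are $u\in C_c^\infty(\Omega)$ and a solution $u_h\ne u$ of the cubic scheme with $f=-\nabla\cdot(\D\nabla u)$ satisfying
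\[
|u-u_h|_1\ge c\,h^{5/2}\|u\|_4,\qquad \|u-u_h\|_0\ge c\,h^{7/2}\|u\|_4 .
\]
The same holds for the Poisson equation on uniform meshes of isosceles triangles with base angle $\arctan\sqrt\varepsilon=11.16\ldots^\circ$.
\end{theorem}
\begin{proof}
Dilate by $N$ and regard the mesh of $N\Omega$ as part of the tiling of the plane with vertices $(i,j)\in\mathbb Z^2$, $i+j$ even. Constants in this proof are independent of $N$.

\emph{Step 1: one triangle.} Let $T$ have vertices $P_0=(0,0)$, $P_1=(1,1)$, $P_2=(-1,1)$. Then $|T|=1$ and $x=\lambda_1-\lambda_2$. Put $p=14+12\varepsilon$ and
\[
Y=9x(y^2-x^2)+p\,x(1-y),\qquad\text{so that}\qquad\nabla\cdot(\D\nabla Y)=18(1-3\varepsilon)x .
\]
For distinct $i,j,l$, splitting $Q_i$ into two triangles gives
\[
\int_{Q_i}\lambda_j^2=\frac{23}{1296},\qquad\int_{Q_i}\lambda_j\lambda_l=\frac{14}{1296},\qquad\int_{Q_i}\lambda_i\lambda_j=\frac{47}{1296}.
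\]
Hence $\int_Tx\mu_{12}^-=\frac1{27}$ and $\int_Tx\mu_{01}^+=\frac7{216}$. On $P_1P_2$ the outward flux is $(18-p)x\ud x$, and $\mu_{12}^-=\operatorname{sgn}(x)(1-|x|)/2$. Therefore
\[
b_T(\D\nabla Y,\mu_{12}^-)=-\tfrac23(1-3\varepsilon)+\tfrac16(18-p)=0 .
\]
On $P_0P_1$ the outward flux is $\big[p(y+\varepsilon(1-y))-18(1+\varepsilon)y^2\big]\ud y$, and $\mu_{01}^+=\min(y,1-y)$. The integrals of this function against $y$, $1-y$ and $y^2$ are $\frac18$, $\frac18$ and $\frac7{96}$. Therefore
\[
b_T(\D\nabla Y,\mu_{01}^+)=-\tfrac7{12}(1-3\varepsilon)+\tfrac1{16}(1+\varepsilon)(7+24\varepsilon)=\frac{72\varepsilon^2+177\varepsilon-7}{48}=0 .
\]
Since $Y$ is odd in $x$, we also have $b_T(\D\nabla Y,\mu_{02}^+)=0$ and $b_T(\D\nabla Y,(0;1))=0$.

\emph{Step 2: a periodic null solution.} For $(x,y)\in T$ and $i+j$ even, set
\[
U(i+x,j+y)=(-1)^jY(x,y),\qquad U(i-x,j-y)=-(-1)^jY(x,y).
\]
Under point reflection, $U$ is even about the midpoints of slanted edges. It is odd about the midpoints of horizontal edges and about the vertices. The traces of $Y$ have these parities, so $U$ is continuous.

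Point reflections preserve $a^*$. A hat function is even about its vertex, and $\mu_e^\pm$ has parity $\pm$ about the midpoint of $e$. By parity, $a^*(U,v)=0$ for hat functions, for $\mu_e^-$ on slanted edges, and for $\mu_e^+$ on horizontal edges. For all remaining basis functions it vanishes by Step~1.

\emph{Step 3: the boundary condition.} On $N\Omega$, let $E$ be the continuous piecewise cubic equal to $-U$ at the boundary Lagrange nodes and to zero at the other nodes. It is supported on $O(N)$ triangles. Add multiples of the cubic bubble on these triangles so that $\int_K\nabla\cdot(\D\nabla E)=0$ for all $K$. Then subtract the Galerkin projection of the result onto $U_h^1$.

The new $E$ satisfies $|E|_1\le C\sqrt N$, and $a^*(E,\cdot)$ vanishes on hat functions and on the second layer. Put $u_h=U+E\in U_h^3$. For large $N$ we have $|u_h|_1\ge cN$, and hence $\|u_h\|_0\ge cN$ by the inverse inequality. By Step~2, $a^*(u_h,\cdot)=a^*(E,\cdot)$ on $V_h$. The numbers $r_e^\pm=a^*(E,\mu_e^\pm)$ satisfy $\sum(r_e^\pm)^2\le C|E|_1^2\le CN$.

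\emph{Step 4: the exact solution.} On a triangle $K$, the six functionals $\varphi\mapsto-\int_K\nabla\cdot(\D\nabla\varphi)\,\mu_e^\pm$ on $C_c^\infty(\operatorname{int}K)$ are linearly independent. Indeed, a combination of the $\mu_e^\pm$ that gives the zero functional is smooth by elliptic regularity. It is then affine, and it vanishes at the three vertices, so it is zero.

Thus, for each interior edge $e$ and each sign, there is a smooth $\varphi_e^\pm$, supported inside an adjacent triangle, such that $a^*(\varphi_e^\pm,\cdot)$ equals $1$ on $\mu_e^\pm$ and $0$ on all other basis functions. Up to translation, finitely many such functions suffice. Then $u=\sum r_e^\pm\varphi_e^\pm$ satisfies $\|u\|_4\le C\sqrt N$ and $a^*(u,\cdot)=a^*(u_h,\cdot)$ on $V_h$. So $u_h$ solves the scheme for $u$, and both error norms are at least $cN$.

Scaling back to $\Omega$ gives $\|u\|_4\le CN^{7/2}$, $|u-u_h|_1\ge cN$ and $\|u-u_h\|_0\ge c$, as claimed. The scheme is affine invariant, so the substitution $x\mapsto x/\sqrt\varepsilon$ gives the Poisson case.
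\end{proof}

For the Poisson equation, the cubic bound $11.19^\circ$ of \cite{HWZ} is therefore within about $0.03^\circ$ of the best possible. The first mesh in Theorem~\ref{t:cubic} has minimum angle $45^\circ$. So for anisotropic $\D$, the hypothesis of \cite[Theorems 5.1 and 5.2]{HWZ} is not sufficient if the angles are Euclidean; it has to take $\D$ into account.

\subsection{Gauss points and the extra bubble}

Let $\Pi v=(v_\I;v_\II)$ be a linear map from $P^k(K)$ to pairs of piecewise polynomial functions, independent of the diffusion tensor. Assume that $v_\I|_{e_{ij}}=\pi(v|_{e_{ij}})$ on each edge, for one linear map $\pi$ with $\pi1=1$. The mappings of \cite{HWZ} and of this paper have this form.

\begin{theorem}\label{t:rigid}
Suppose that $b_K(G\nabla v,\Pi v)\ge0$ for all $v\in P^k(K)$ and all constant symmetric positive definite $G$. Then
\begin{equation}\label{mom}
\pi p-p\perp P^{k-1}(0,1)\quad\forall p\in P^k(0,1),\qquad v_\I+v_\II-v\perp P^{k-2}(K)\quad\forall v\in P^k(K).
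\end{equation}
Thus the element matrix is that of the finite element method. Moreover:

(i) If $p(0)=0$, $p(1)=1$ and $\pi p$ is the characteristic function of $(s,1]$, then $\ell_k(s)=0$.

(ii) If $k$ is even, no $v\in P^k(K)$ with $v|_{\partial K}=0$ satisfies $\Pi v=(0;1)$.
\end{theorem}
\begin{proof}
By continuity, the hypothesis holds for $G=\xi\xi^T$. Let $\eta$ be a nonconstant affine function, choose $\xi\neq0$ with $\xi\cdot\nabla\eta=0$, and let $v=p(\eta)$ with $p\in P^k$. Apply the hypothesis to $v+\delta y$, with $y\in P^k(K)$, and let $\delta\to0$ from both sides. This gives $b_K(\xi\,\partial_\xi y,\Pi v)=0$. Since $\partial_\xi P^k=P^{k-1}$ and $\partial_\xi v=0$,
\begin{equation}\label{ridge}
b_K\big(\xi\,r,\ \Pi v-(v;0)\big)=0\qquad\forall r\in P^{k-1}(K).
\end{equation}
Take $r=q(\eta)$ with $q\in P^{k-1}$. Then $\xi r$ is divergence free, and $\xi\cdot n\ud s$ is a constant multiple of $\mathrm d\eta$ along $\partial K$. With $\eta_i=\eta(P_i)$, equation \eqref{ridge} becomes
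\[
F(\eta_1,\eta_2)+F(\eta_2,\eta_3)=F(\eta_1,\eta_3),\qquad F(x,y)=(y-x)\int_0^1(\pi p_{x,y}-p_{x,y})\,q_{x,y},
\]
where $p_{x,y}(t)=p(x+(y-x)t)$ and $q_{x,y}$ is defined likewise. This is a polynomial identity in $\eta_1,\eta_2,\eta_3$. Differentiating in $\eta_3$ at $\eta_3=\eta_2$ and using $\pi1=1$ gives
\[
\partial_yF(\eta_1,\eta_2)=\partial_yF(\eta_2,\eta_2)=0.
\]
Since $F(x,x)=0$, we get $F\equiv0$. The value $F(0,1)$ gives the first relation in \eqref{mom}. The boundary terms in \eqref{ridge} now vanish for all $r$. As $\partial_\xi P^{k-1}=P^{k-2}$, the second relation holds for $v=p(\eta)$. Such functions span $P^k(K)$.

For (i), integration by parts gives $0=\int_0^1(\pi p-p)\ell_k'=-\ell_k(s)$.

For (ii), let $\tilde B=1-\sum_i\ell_k(\lambda_i)$. For even $k$ its trace on each edge is $-2\ell_k(t)$, and $1-\tilde B\perp P^{k-2}(K)$ by \eqref{slice}. If $v$ existed, then $v-\tilde B$ would be orthogonal to $P^{k-2}(K)$ and, on each edge, to $P^{k-1}$. Integration by parts would give $|v-\tilde B|_{1,K}=0$. This is impossible, since the trace of $v-\tilde B$ is not constant.
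\end{proof}

In this class of schemes, with vertex values preserved, (i) says that a conservative first layer must cut the edges at Gauss points. This excludes the barycentric dual mesh for even $k$. Part (ii) says that, for even $k$, the bubbles of $P^k$ cannot supply the balance on $K$. In particular, no mapping of this form makes the quartic scheme of \cite{HWZ} locally coercive for all $G$.

\section{Conclusions}\label{s:end}

With the first layer cut at Gauss points, the two-layer strategy yields schemes of every order that are conservative on both layers and stable on every triangulation. They converge optimally under the mesh condition used for the finite element method. For the original cubic scheme, by contrast, a minimum angle condition is necessary and the known one is nearly sharp. We have not determined the exact thresholds for the original quadratic and quartic schemes. The construction also relies on \eqref{slice} and does not carry over directly to tetrahedra.

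\end{document}
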